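\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Entropy selection of the thermalized vortex state in rotating BECs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thermalized state of an isolated rotating Bose-Einstein condensate (BEC), described by the three-dimensional Gross-Pitaevskii equation with a large energy cutoff. At fixed mass, energy and angular momentum, we prove that the field and its gradient are uniformly close, with probability exponentially near one, to a rigidly rotating solution. An explicit entropy principle selects this solution, its rotation rate, and the temperature of the waves around it. Above a stated energy, an arbitrarily weak conservative noise drives every initial condition to this equilibrium. The condensate keeps angular momentum only above a threshold that grows in proportion to the excess energy. For strong interactions, and outside a range of small energies, the transition is of first order and the rotation rate drops as it is crossed.
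\end{abstract}

\maketitle

\section{Introduction}

A turbulent Bose-Einstein condensate (BEC) in an isolated axisymmetric trap can lose neither energy nor angular momentum. As the flow decays, both are redistributed between quantized vortices and small-scale waves. The way they are shared decides whether a vortex lattice survives, how fast it rotates, and how hot it is.

Amette Estrada, Brachet and Mininni \cite{ABM} simulated this decay in cigar-shaped traps. They observed a change in the dynamics near the critical rotation rate $\Omega_c$, and late-time states that resemble Abrikosov lattices at finite temperature. The temperature was identified by comparison with separate equilibrium simulations, and the existence and order of a phase transition were left open. Later simulations addressed the melting of the lattice at imposed temperature and rotation \cite{ABM2,Bereta}. Closer to the isolated problem, Wright, Bradley and Ballagh \cite{Wright} found numerically that raising the energy at fixed angular momentum expels a vortex from a planar condensate. At zero temperature, minimizers with prescribed angular momentum are known to exist \cite{NSS}, and triangular order has been the subject of recent rigorous work \cite{OAI,DFS}.

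On the statistical side, it has long been argued that a truncated nonlinear Schr\"odinger field separates into a coherent structure and equipartitioned waves \cite{JTZ,EJOT,KB}. Chatterjee \cite{Chatterjee} proved this in $L^\infty$ for a discretized focusing equation, with mass and energy confined to thin windows. Concentration on minimizers has also been proved for trapped Gibbs measures at low temperature \cite{PSS}. In these theorems the structure is a ground state that does not depend on the thermal energy. Rotation changes this, because waves of vanishing mass can carry a finite angular momentum. Their Rayleigh-Jeans distribution is known from the weakly nonlinear theory of optical fibers \cite{Podivilov}. We know of no theorem on their competition with a strongly nonlinear condensate.

In this work we solve that competition in the limit of a large cutoff. We show that the thermalized state maximizes an explicit entropy, and that the convergence is strong enough to locate individual vortex lines (Theorem \ref{t:state}). We then relate this state to the long-time evolution (Theorem \ref{t:dyn}). Finally, we locate the transition at which the condensate stops rotating, and find its order for strong interactions (Theorem \ref{t:trans}). All results are analytical.

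\section{Rotating Bose-Einstein condensates}

\subsection{The truncated Gross-Pitaevskii equation}

We set $\hbar=m=\omega_\perp=1$ and use cylindrical coordinates $(r,\theta,z)$. Two traps are treated together and labeled by a number $a$. For $a=1/2$, $V=r^2/2$ and $z$ is periodic, as in Ref.~\cite{ABM}. For $a=1$, $V=(r^2+\omega_z^2z^2)/2$ in the whole space. Let
\[
h=-\tfrac12\nabla^2+V,\qquad J=-i\partial_\theta,\qquad A_\Omega=h-\Omega J .
\]
The joint eigenmodes of $h$ and $J$ have eigenvalues
\[
\epsilon_j=\epsilon_0+k_++k_-+\zeta,\qquad m_j=k_+-k_- ,
\]
where $k_\pm\ge0$ are integers, $\epsilon_0\geq1$ is the lowest level, and $\zeta\geq0$ is the axial excitation energy. Hence $u_j=m_j/\epsilon_j\in(-1,1)$.

For an integer cutoff $\Lambda$, let $P$ project on the space $\cH$ spanned by the $n$ modes with $\epsilon_j\le\Lambda$, and let $\psi_j$ be the mode amplitudes. For $g>0$ the truncated equation is
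\begin{equation}
i\partial_t\psi=A_\Omega\psi+gP(|\psi|^2\psi).\label{gpe}
\end{equation}
It conserves Lebesgue measure on $\cH$, and $Q=(N,H,L)$, where
\[
N=\|\psi\|^2,\quad H=\ip\psi{h\psi}+\frac g2\!\int\!|\psi|^4,\quad L=\ip\psi{J\psi}.
\]
The substitution $\psi\to e^{i\Omega tJ}\psi$ removes the rotation of the frame, which therefore matters only through the initial condition. From now on $\Omega$ is a free parameter, and $H_\Omega=H-\Omega L$.

We write $\|\psi\|_s=\|h^{s/2}\psi\|$. For integer $s\geq 0$ this norm controls any product of $s$ derivatives and coordinates applied to $\psi$ in $L^2$. Sets bounded in $\|\cdot\|_1$ are bounded in $L^6$ and precompact in $L^2\cap L^4$. Agmon's inequality $\|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2}$ gives, for $\psi\in\cH$,
\begin{equation}
\begin{aligned}
\|\psi\|_{C^1}&\le C\Lambda^{3/4}\|\psi\|_1,\\
\|\psi\|_{C^2}+\sup|\mathbf x|(|\psi|+|\nabla\psi|)&\le C\Lambda^{5/4}\|\psi\|_1 .
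\end{aligned}\label{agmon}
\end{equation}
Positive constants $C,c$ never depend on $\Lambda$. In Lemmas \ref{l:cost} and \ref{l:conn} and in Theorem \ref{t:trans} they depend only on the trap.

\subsection{Statistical ensemble and entropy of the waves}

Given $q=(N,E,\ell)$, let $\sigma_q=\delta(Q(\psi)-q)\,d\psi$. The microcanonical ensemble $\nu$ is $\sigma_q$ normalized to one. By Sard's theorem, for almost every $q$ the shell $\{Q=q\}$ is a smooth compact manifold for all $\Lambda$. ``Almost every'' always refers to the three components of $q$. Once $q$ is chosen, we rescale $\psi$ and $g$ so that $N=1$.

At high energy the density of modes in $(k_+,k_-,\zeta)$ is proportional to $\zeta^{a-1}$. Thus $n\asymp\Lambda^{2+a}$, and the $u_j$ are asymptotically distributed with density
\[
p(u)=\tfrac12(a+1)(1-|u|)^a,\qquad |u|\le1 .
\]
For $|\Omega|\le1$ define
\begin{gather*}
\ln\Gamma(\Omega)=\int\ln(1-\Omega u)\,p\,du,\qquad
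I(\Omega)=\int\frac{p\,du}{1-\Omega u},\\
R(\Omega)=\frac1{I(\Omega)}\int\frac{u\,p\,du}{1-\Omega u}=\frac{I(\Omega)-1}{\Omega I(\Omega)} .
\end{gather*}
The function $R$ is odd and continuous. It is strictly increasing, because raising $\Omega$ multiplies the weight $p/(1-\Omega u)$ by an increasing function of $u$. For $a=1/2$ and $\Omega>0$, the substitution $t^2=1-|u|$ gives
\[
I=\frac{3}{2\Omega^{3/2}}\Big[\sqrt{1+\Omega}\,\operatorname{arsinh}\sqrt\Omega-\sqrt{1-\Omega}\,\arcsin\sqrt\Omega\Big],
\]
and $R=8\Omega/35+O(\Omega^3)$. For $a=1$, $R=\Omega/6+O(\Omega^3)$.

Waves with energy $e$ and angular momentum $l$ will turn out to have entropy $\ln G$ per mode, where
\begin{equation}
G(e,l)=\min_{|\Omega|\le1}\frac{(e-\Omega l)_+}{\Gamma(\Omega)} .\label{G}
\end{equation}
This is positive exactly when $e>|l|$. In that cone, the $\Omega$ derivative of the quotient has the sign of $R(\Omega)-l/e$. The minimum is therefore attained only at $\Omega(e,l)=R^{-1}(l/e)$, understood as $\pm1$ when $\pm l/e\ge R(1)$. It follows that $G$ is concave and $C^1$ in the cone, with gradient $(1,-\Omega)/\Gamma(\Omega)$.

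\subsection{States of maximum entropy}

Consider untruncated fields $\phi$ with $\|\phi\|=1$ and $\|\phi\|_1<\infty$. Such a condensate leaves $e=E-H(\phi)$ and $l=\ell-L(\phi)$ to the waves. We set
\begin{equation}
S(\phi)=G(e,l),\quad \Omega_\phi=\Omega(e,l),\quad \Theta_\phi=e-\Omega_\phi l .\label{S}
\end{equation}
Let $S_*=\sup S$, and let $\cM$ be the set of maximizers. We call $q$ \emph{admissible} if $S_*>0$. The invariants of any initial condition are admissible, unless it already minimizes $H$ at fixed $N$ and $L$. Testing Eq.~\eqref{G} with $\Omega'=\Omega_{\phi'}$ gives a useful comparison:
\begin{equation}
S(\phi)\ge S(\phi')>0\ \Longrightarrow\ H_{\Omega'}(\phi)\le H_{\Omega'}(\phi').\label{comp}
\end{equation}

\begin{lemma}\label{l:max}
For admissible $q$, $\cM$ is nonempty and compact in $\|\cdot\|_1$, and $\max_\cM|\Omega_\phi|<1$. Each $\phi\in\cM$ minimizes $H$ at its own value of $L$, and for some real $\mu_\phi$,
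\begin{equation}
(A_{\Omega_\phi}+g|\phi|^2)\phi=\mu_\phi\phi,\qquad R(\Omega_\phi)=\frac{\ell-L(\phi)}{E-H(\phi)} .\label{EL}
\end{equation}
\end{lemma}

\begin{proof}
Each $H_\Omega$ with $|\Omega|<1$ is weakly lower semicontinuous, so $S$ is weakly upper semicontinuous. Since $S>0$ forces $H<E$, maximizers exist and $\cM$ is weakly compact. They minimize $H$ at fixed $L$ because $G$ increases with $e$. The formula for $\nabla G$ gives the first equation in \eqref{EL}.

Suppose $\Omega_\phi=1$; the case $-1$ is symmetric. Then $\mu_\phi>\epsilon_0$, since $A_1\ge\epsilon_0$ and $g>0$. Take the two modes with $k_-=\zeta=0$ and $k_+=m,m+1$. They satisfy $A_1f=\epsilon_0f$ and are uniformly $O(m^{-1/4})$. Choose a unit vector $\chi$ in their span with $\re\ip\chi\phi=\re\ip\chi{J\phi}=0$. Along $\phi_t=\phi\cos t+\chi\sin t$, both $H$ and $L$ change by $O(t^2)$, and
\[
H_1(\phi_t)-H_1(\phi)\le t^2(\epsilon_0-\mu_\phi+3g\|\chi\|_\infty^2)+O(t^3).
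\]
For large $m$ this increases $S$, a contradiction. So $|\Omega_\phi|<1$, which gives the second equation.

If $\phi_k\rightharpoonup\phi$ in $\cM$, Eq.~\eqref{comp} gives $H_{\Omega_\phi}(\phi_k)\le H_{\Omega_\phi}(\phi)$. The form of $A_{\Omega_\phi}$ is equivalent to $\|\cdot\|_1^2$, so the convergence is strong. The bound on $\Omega_\phi$ follows by continuity.
\end{proof}

\subsection{Energy cost of angular momentum}

Let $\phi_0>0$ be the nonrotating ground state, with energy $E_0$ and chemical potential $\mu\geq1$. It is unique up to a phase and axisymmetric, and $E_0\asymp\mu$ with $\mu^{a+3/2}\asymp1+g$ (the usual Thomas-Fermi scaling \cite{LSY}). The maximum principle gives $g\phi_0^2\le\mu$. Write $D(\phi)=H(\phi)-E_0$. The thermodynamic critical rotation rate is
\[
\Omega_c=\inf_{L(\phi)>0}D(\phi)/L(\phi).
\]

To measure vortex content, consider a circle of fixed $(r,z)$. Let $\rho_{\min}$ be the minimum of $|\phi|^2$ on it, and $w$ the number of circulation quanta it encloses (zero if $\rho_{\min}=0$). We define
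\[
W(\phi)=\int_{r\le4\sqrt\mu}\rho_{\min}\,w\;d^3x .
\]
Since $\int\rho_{\min}\,d^3x\le1$, if $W>0$ some circle encloses at least $W$ quanta.

\begin{lemma}\label{l:cost}
(i) $|L|\le4\mu D$. At fixed $g$, $|L|\le2\sqrt\mu\,D\,(1+o(1))$ as $D\to0$.

(ii) For large $g$, some $\phi$ has $L=1$ and $D\le C\mu^{-1}\ln\mu$.

(iii) For continuously differentiable $\phi$, $|L-W|\le C\mu^{3/4}D$.
\end{lemma}

Part (ii) is the familiar estimate for one vortex \cite{Fetter}. Part (i) is a lower bound on the Landau threshold of the surface modes \cite{DS}.

\begin{proof}
Let $h_0=h+g\phi_0^2-\mu\ge0$ and $K=h_0+2g\phi_0^2$. Expanding the square shows that
\begin{equation}
D(\phi)=\ip\phi{h_0\phi}+\frac g2\int(|\phi|^2-\phi_0^2)^2 .\label{D}
\end{equation}
In the sector $J=m$, $h_0$ is $m^2/2r^2$ plus an operator that is bounded below both by $0$ and by $r^2/2-\mu$. Hence $h_0\ge t|m|-t^2\mu$ there for every $t\in[0,1]$, and so
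\begin{equation}
h_0\ge\min\{m^2/4\mu,\ |m|/2\}.\label{h0}
\end{equation}
With $\phi_\perp$ denoting $\phi$ minus its angular mean, we obtain
\[
|L|\le4\mu D,\quad\|\phi_\perp\|^2\le4\mu D,\quad\|r^{-1}\partial_\theta\phi\|^2\le2D .
\]

Next we show that $K\ge1$ in all sectors with $m\ne0$. Put $f_1=-\partial_x\phi_0$ and $f_2=x\phi_0$. The equation for $\phi_0$ gives $Kf_1=f_2$ and $Kf_2=f_1+2g\phi_0^2f_2$. Let $\xi$ be the lowest eigenfunction of $K$ among functions odd in $x$. It is positive for $x>0$, and its eigenvalue $\beta$ is positive. Then $\beta\ip\xi{f_1}=\ip\xi{f_2}>0$ and $\beta\ip\xi{f_2}\ge\ip\xi{f_1}$, so $\beta\ge1$. For each $m\neq0$, one of $\cos m\theta$ and $\sin m\theta$ is odd in $x$, which proves the claim.

(i) Fix the phase so that $\ip{\phi_0}\phi\ge0$, and write $\phi=\phi_0+v_1+iv_2$ with $v_1,v_2$ real. The spectral gap of $h_0$ gives $\|\phi-\phi_0\|_1^2=O(D)$. Therefore
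\[
D=\ip{v_1}{Kv_1}+\ip{v_2}{h_0v_2}+O(D^{3/2}),\quad L=2\!\int\! v_1\partial_\theta v_2 .
\]
By Eq.~\eqref{h0} and $K\ge\max\{1,|m|/2\}$ for $|m|\geq2\mu$, and $K\ge1$ otherwise, the lower bounds of $K$ and $h_0$ in a sector $m\ne0$ have product at least $m^2/4\mu$. The inequality of arithmetic and geometric means, summed over $m$, gives the result.

(ii) We have $\int\phi_0^2\,dz\le C/\mu$. For $a=1/2$ this follows from $g\phi_0^2\le\mu$. For $a=1$ we also compare $\phi_0$ with a multiple of $e^{-|z|}$ in the region $\omega_z^2z^2\ge2\mu+2$, which limits the axial extent to $C\sqrt\mu$. Take $\phi=\phi_0v$ with $v\propto\min\{1,\sqrt\mu\,r\}e^{i\theta}$. The core has mass $O(\mu^{-2})$, so the last term of Eq.~\eqref{D} is $O(1/\mu)$. The first term is $\frac12\int\phi_0^2|\nabla v|^2\le C\mu^{-1}\ln\mu$.

(iii) Let $f=|\phi|$ and $v=f-\phi_0$. Since $(f+\phi_0)^2\ge\phi_0^2$,
\[
D(\phi)\ge D(f)\ge\tfrac14\ip v{Kv}\ge\tfrac14\|f_\perp\|^2 .
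\]
On each circle, with $\operatorname{osc}f=\max f-\min f$,
\[
\Big|\int\!\operatorname{Im}(\bar\phi\,\partial_\theta\phi)\,d\theta-2\pi\rho_{\min}w\Big|\le2\operatorname{osc}f\int\!|\partial_\theta\phi|\,d\theta ,
\]
and $(\operatorname{osc}f)^2\le C\int|f_\perp||\partial_\theta\phi|\,d\theta$. In the region $r\le4\sqrt\mu$ we have $\|\partial_\theta\phi\|^2\le C\mu D$, and hence $\|\operatorname{osc}f\|^2\le C\sqrt\mu\,D$. This region contributes at most $C\mu^{3/4}D$ to $|L-W|$.

For the exterior, take radial functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|^2\le C/\mu$, where $\chi_2$ rises from $0$ at $r=2\sqrt\mu$ to $1$ at $r=4\sqrt\mu$. On its support $V-\mu\ge r^2/4$. The localization identity for $h_0$ then gives
\[
\tfrac14\|r\chi_2\phi_\perp\|^2\le\ip{\phi_\perp}{h_0\phi_\perp}+C\mu^{-1}\|\phi_\perp\|^2\le CD .
\]
The exterior angular momentum is at most $\|r\chi_2\phi_\perp\|\,\|r^{-1}\partial_\theta\phi\|\le CD$.
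\end{proof}

\section{Analytical methods}

\subsection{Fluctuations on the shell}

We first construct vector fields that change the three invariants independently. Let $B_\pm$ be the sets of modes with $\epsilon_j\geq\Lambda/2$ and $\pm u_j\ge1/2$. Their sizes $n_\pm$ are comparable to $n$. Let $Z_\pm$ be the projections of $\psi$ on these modes, and let $e_\pm$ and $l_\pm$ be the expectation values of $h$ and $J$ in $Z_\pm$. Put $Z_0=\psi$ and $n_0=n$. As real vector fields, $\operatorname{div}Z_b=2n_b$ for $b=0,+,-$.

For fixed $\kappa>0$ consider the region
\[
U_\kappa=\{N>\tfrac12,\ \|\psi\|_1^2<E+1,\ e_\pm>\kappa\},
\]
and the $3\times3$ matrix $M$ with columns $dQ(Z_b)$. Since $\|Z_\pm\|\le C\Lambda^{-1/2}$,
\begin{equation}
dQ(Z_\pm)=2(0,e_\pm,l_\pm)+O(\Lambda^{-1/2}).\label{col}
\end{equation}
Because $\pm l_\pm\ge e_\pm/2$, we get $|\det M|\ge8Ne_+e_--O(\Lambda^{-1/2})$. The entries of $M$ are polynomials whose derivatives are bounded in $\|\cdot\|_1$ uniformly in $\Lambda$. For large $\Lambda$, the same is therefore true of $M^{-1}$ and its first derivatives on $U_\kappa$.

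Define the bounded row vector $\lambda=(\lambda_N,\lambda_H,\lambda_L)$ by $(\lambda M)_b=2n_b/n$, and set
\begin{equation}
F=\lambda_N\psi+\lambda_H[h\psi+gP(|\psi|^2\psi)]+\lambda_LJ\psi .\label{F}
\end{equation}
This is the amount by which $\psi$ fails to be a rigidly rotating solution. The next lemma bounds it like a white noise of variance $1/n$. Its proof adapts Rugh's divergence formula for the temperature \cite{Rugh,DM}.

\begin{lemma}\label{l:noise}
For $v\in\cH$ with $\|v\|_1\leq1$, $s>0$, and large $\Lambda$,
\[
\nu\big(e_\pm\ge3\kappa,\ |\re\ip vF|>s\big)\le Ce^{-cns^2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=M^{-1}dQ(v)$ and $Y=v-\sum_b\alpha_bZ_b$. Then $dQ(Y)=0$, $\|Y\|_1\le C$, and
\[
\operatorname{div}Y=-\sum_b2n_b\alpha_b+O(1)=-2n\re\ip vF+O(1).
\]
Let $\chi$ be a smooth function of $(e_+,e_-)$ that is one if both are at least $3\kappa$, and zero if either is at most $2\kappa$. Put $X=2\chi\re\ip vF$. Both $X$ and its derivative along $Y$ are bounded.

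The flow of $\chi e^{tX}Y$ preserves $Q$ and the total mass of $\sigma_q$, so its divergence has zero mean under $\nu$. For $f(t)=\int e^{tX}d\nu$ this gives $n|f'|\le C(1+|t|)f$. Hence $\ln f\le C(|t|+t^2)/n$. Markov's inequality with $t=\pm cns$ and $c$ small concludes the proof, since only bounded $s$ need be considered.
\end{proof}

\subsection{Phase-space volumes}

A \emph{cell} is the set $B$ of modes for which $(\epsilon_j/\Lambda,u_j)$ lies in a fixed closed rectangle with rational corners in $(0,1]\times[-1,1]$. Both $B_\pm$ are cells. Equipartition in a cell, up to an error $\delta$, means
\begin{equation}
\Big|\sum_{j\in B}(\epsilon_j-\Omega_\phi m_j)|\psi_j|^2-\frac{\Theta_\phi}n|B|\Big|<\delta .\label{equi}
\end{equation}

\begin{lemma}\label{l:vol}
For almost every admissible $q$ the following holds. Given $\delta>0$ and finitely many cells, with $\nu$-probability at least $1-e^{-cn}$ for large $\Lambda$ there is $\phi\in\cM$ such that $\|\psi-\phi\|<\delta$ and Eq.~\eqref{equi} holds in those cells.
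\end{lemma}

\begin{proof}
Normalize $d\psi$ so that $\{\|\psi\|_1\le1\}$ has unit volume. For $|\Omega|<1$, the ellipsoid $\ip\eta{A_\Omega\eta}\le t$ has volume
\begin{equation}
t^n\prod_j(1-\Omega u_j)^{-1}=[t/\Gamma(\Omega)]^ne^{o(n)} .\label{ell}
\end{equation}
For a uniform point in it, the numbers $(\epsilon_j-\Omega m_j)|\eta_j|^2/t$ are uniform on the $n$-simplex. Their sums with bounded weights have variance $O(1/n)$. Their sum over $B$ is a beta variable, which deviates from $|B|/n$ by more than $s$ with probability at most $Ce^{-cns^2}$.

We will also use the following fact. If $\psi$ is bounded in $\|\cdot\|_1$ and $\|\psi-\phi\|\to0$, then $\psi\to\phi$ weakly and in $L^4$. Consequently, with $\eta=\psi-\phi$,
\begin{equation}
Q(\psi)=Q(\phi)+(0,\ip\eta{h\eta},\ip\eta{J\eta})+o(1).\label{split}
\end{equation}

\emph{Lower bound on the total mass.} Take $\phi\in\cM$ and $\Omega=\Omega_\phi$. Let $\psi=P\phi+\eta$, with $\eta$ uniform in the ellipsoid with $t=\Theta_\phi$, whose volume is $S_*^ne^{o(n)}$. In probability,
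\[
\|\eta\|\to0,\quad\ip\eta{h\eta}\to\Theta_\phi I,\quad\ip\eta{J\eta}\to\Theta_\phi IR ,
\]
and $e_\pm$ tend to positive limits. By Eq.~\eqref{EL} and $I(1-\Omega R)=1$, the last two displayed limits are $E-H(\phi)$ and $\ell-L(\phi)$. So $Q(\psi)\to q$. For some $\kappa>0$ and every $\tau>0$, the set $\mathcal A=\{|Q-q|<\tau,\ e_\pm>2\kappa\}$ thus has volume at least $S_*^ne^{o(n)}$.

For $|q'-q|<\tau$, follow the field $\sum_b[M^{-1}(q-q')]_bZ_b$ for unit time. Its speed is $O(\tau)$, so for small $\tau$ orbits from $\mathcal A$ remain in $U_\kappa$. It shifts $Q$ by $q-q'$, and its divergence is $O(n\tau)$. Therefore $\sigma_q(\cH)\ge e^{-Cn\tau}\sigma_{q'}(\mathcal A)$. Integrating over $q'$ and letting $\tau\to0$ after $\Lambda\to\infty$, we obtain
\begin{equation}
\sigma_q(\cH)\ge S_*^ne^{o(n)} .\label{low}
\end{equation}

\emph{From volumes to shells.} For any sequence of sets $\mathcal A_\Lambda$, we have $\int\sigma_q(\mathcal A_\Lambda)\,dq\le\operatorname{vol}\mathcal A_\Lambda$. By the Markov and Borel-Cantelli inequalities, for almost every $q$,
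\begin{equation}
\sigma_q(\mathcal A_\Lambda)\le\Lambda^2\operatorname{vol}\mathcal A_\Lambda\quad\text{for large }\Lambda .\label{BC}
\end{equation}
We apply this only to translated ellipsoids and to their subsets where equipartition fails. After an arbitrarily small relaxation of the inequalities, each is contained in a set of the same type with rational parameters and a center that is a finite rational sum of modes. These form a countable family, so one null set of $q$ suffices.

\emph{Upper bound.} All shells lie in the $L^2$-compact set $\{\|\phi\|=1,\ \|\phi\|_1^2\le E\}$. Fix $\phi$ in this set, $|\Omega|<1$ and $\tau>0$. By Eq.~\eqref{split}, there is an $L^2$ ball around $\phi$, independent of $\Lambda$, whose intersection with the shell lies in the ellipsoid with center $P\phi$ and
\[
t=[E-\Omega\ell-H_\Omega(\phi)]_++\tau .
\]
If $\phi\notin\cM$, choose $\Omega$ and $\tau$ so that $t/\Gamma(\Omega)<S_*$. Equations \eqref{ell}, \eqref{low} and \eqref{BC} show that the ball has exponentially small probability.

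If $\phi\in\cM$, choose $\Omega=\Omega_\phi$, a radius below $\delta$, and $\tau<\delta/4$. The contribution of $\phi$ to any cell tends to zero. Hence the part of the ellipsoid that violates Eq.~\eqref{equi} has volume at most
\[
S_*^n(1+\tau/\Theta_\phi)^ne^{-cn\delta^2+o(n)},
\]
with $c$ independent of $\tau$. For small $\tau$ it too has exponentially small probability. Finitely many of these balls cover the compact set.
\end{proof}

\subsection{Connectedness of the shell}

Relaxation requires that the shell not split into pieces, as it could around a metastable state.

\begin{lemma}\label{l:conn}
There is $C_1$ such that, for almost every $q$ with $E>C_1(\mu+|\ell|)$, the shell is connected for large $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is not an integer. The manifold $\mathcal N=\{N=1,L=\ell\}$ is then a product of two spheres, formed by the modes with $m_j>\ell$ and with $m_j<\ell$. It is simply connected. By the Mayer-Vietoris sequence, it suffices to show that $\{H\le E\}$ and $\{H\ge E\}$ are connected in $\mathcal N$.

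Let $\mathcal W\subset\cH$ be spanned by six eigenfunctions of $J$, one for each of the three integers on either side of $\ell$. Then $\mathcal W\cap\mathcal N\simeq S^5\times S^5$ is connected. Given $\psi\in\mathcal N$, each triple spans six real dimensions. It thus contains a nonzero vector that is orthogonal, for $\re\ip\cdot\cdot$, to $\psi$, $J\psi$, $h\psi$ and $|\psi|^2\psi$. A combination of the two vectors gives $\chi\in\mathcal W\cap\mathcal N$ with the same property.

The path $\psi_s=\sqrt{1-s^2}\,\psi+s\chi$, $0\le s\le1$, stays in $\mathcal N$, and $H(\psi_s)$ has no term linear in $\chi$. Expanding the quartic term for the upper bound, and using its convexity for the lower bound,
\begin{align*}
H(\psi_s)&\le(1-s^2)H(\psi)+s^2(\|\chi\|_1^2+6g\|\chi\|_\infty^2),\\
H(\psi_s)&\ge(1-2s^2)H(\psi)+s^2\|\chi\|_1^2 .
\end{align*}

For the sublevel set, use the projections by $P$ of smooth annular bumps times $e^{im\theta}$. Give them size $\varrho=(\mu+|\ell|)^{1/2}$ in all trapped directions, and make them constant in $z$ if $a=1/2$. For large $\Lambda$, $\|\chi\|_1^2\le C\varrho^2$ and $g\|\chi\|_\infty^2\le Cg\varrho^{-2a-1}\le C\mu$. For the superlevel set, use modes with energies in $[\Lambda-2,\Lambda]$, with $\Lambda\ge2E+2$. In each case the set contains $\mathcal W\cap\mathcal N$, and the path joins each of its points to $\mathcal W\cap\mathcal N$ without leaving it.
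\end{proof}

\section{Rotating turbulence and thermalization}

\subsection{Thermalized vortex states}

Lemma \ref{l:vol} does not yet control vortices, since a field that is close to $\phi$ in $L^2$ may contain any number of thermal loops. The following result does.

\begin{theorem}\label{t:state}
For almost every admissible $q$, every $\delta>0$, and any finite list of cells, the following holds for large $\Lambda$ with $\nu$-probability at least $1-Ce^{-c\Lambda}$. There is a maximizer $\phi$ of the entropy \eqref{S} such that
\begin{equation}
\|\psi-\phi\|+\sup|\psi-\phi|+\sup|\nabla\psi-\nabla\phi|<\delta ,\label{C1}
\end{equation}
and the cells satisfy Eq.~\eqref{equi}. Thus the condensate and the waves rotate at the same rate $\Omega_\phi$, given by Eq.~\eqref{EL}, and the temperature is
\[
k_BT=\frac{\Theta_\phi}n=\frac{E-H(\phi)}{n\,I(\Omega_\phi)} .
\]
\end{theorem}

\begin{proof}
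Apply Lemma \ref{l:vol} with a small tolerance $\delta'$, adding $B_\pm$ to the list. Since $\Theta_\phi=S_*\Gamma(\Omega_\phi)$ is bounded below, Eq.~\eqref{equi} gives $e_\pm\ge3\kappa$ for some $\kappa$ independent of $\delta'$. Equations \eqref{col} and \eqref{equi} give, respectively,
\begin{align*}
\lambda_He_\pm+\lambda_Ll_\pm&=n_\pm/n+O(\Lambda^{-1/2}),\\
e_\pm-\Omega_\phi l_\pm&=\Theta_\phi n_\pm/n+O(\delta').
\end{align*}
So $(\lambda_H,\lambda_L)$ is close to $(1,-\Omega_\phi)/\Theta_\phi$. By Lemma \ref{l:max}, $\lambda_H\ge c$ and $\tilde\Omega=-\lambda_L/\lambda_H$ satisfies $|\tilde\Omega|\le\bar\Omega<1$, with $c$ and $\bar\Omega$ independent of $\delta'$.

For $|\Omega|\le\bar\Omega$ let $f_\Omega=A_\Omega^{-1}F$. Since $\|F\|_{-1}\le C$, both $f_\Omega$ and $\partial_\Omega f_\Omega$ are bounded in $\|\cdot\|_1$. Fix $\Omega$ and a point $\mathbf x$. By Eq.~\eqref{agmon}, each real component of $f_\Omega(\mathbf x)$ or $\nabla f_\Omega(\mathbf x)$ has the form $\re\ip vF$ with a deterministic $v$ and $\|v\|_1\le C\Lambda^{3/4}$. By Lemma \ref{l:noise}, it exceeds $\delta'$ with probability at most
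\[
C\exp(-cn\Lambda^{-3/2})\le Ce^{-c\Lambda}.
\]
By Eq.~\eqref{agmon} again, the supremum over $(\Omega,\mathbf x)$ is controlled up to $\delta'$ by a grid whose size is polynomial in $\Lambda$. Outside an event of probability $Ce^{-c\Lambda}$, we therefore have $\|f_{\tilde\Omega}\|_{C^1}\le C\delta'$. The bound on $\|f_{\tilde\Omega}\|_1$ confines its mass, so $\|f_{\tilde\Omega}\|$ is also small when $\delta'$ is.

Equation \eqref{F} now reads $\psi=f_{\tilde\Omega}/\lambda_H+y$, with
\[
y=-A_{\tilde\Omega}^{-1}\big[gP(|\psi|^2\psi)+(\lambda_N/\lambda_H)\psi\big].
\]
The bracket is bounded in $L^2$, so $\|y\|_2\le C$ and $\|\psi\|_\infty\le C$. The bracket is then bounded in $\|\cdot\|_1$, so $\|y\|_3\le C$. The same two steps applied to Eq.~\eqref{EL} give $\|\phi\|_3\le C$. These constants do not depend on $\delta'$. By Sobolev embedding and interpolation,
\[
\|y-\phi\|_{C^1}\le C\|y-\phi\|_{H^{11/4}}\le C\|y-\phi\|^{1/12}.
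\]
The right side is small with $\delta'$, which proves Eq.~\eqref{C1}.
\end{proof}

Wherever $|\phi|>\delta$, the thermalized field has no vortices, and it has the same circulation as $\phi$ around every loop. In a bounded region where $\phi$ vanishes transversally, the implicit function theorem gives one vortex line of $\psi$ near each line of $\phi$, with nearly the same tangent, once $\delta$ is small.

The zero-temperature lattices of Ref.~\cite{ABM} correspond to minimizers of $H_\Omega$. They appear here in two precise ways. Let $\phi'$ be such a minimizer, with $|\Omega|<1$.

First, if $(E,\ell)=(H(\phi'),L(\phi'))+e\,(1,R(\Omega))$ with $e>0$, then $\Omega_{\phi'}=\Omega$. Equation \eqref{comp} shows that every element of $\cM$ minimizes $H_\Omega$, and Eq.~\eqref{G} that $\phi'\in\cM$.

Second, if $E\to\infty$ with $\ell/E\to R(\Omega)$, then $\Omega_{\phi'}\to\Omega$. By Eq.~\eqref{comp}, elements of $\cM$ form minimizing sequences for $H_\Omega$, and so approach its set of minimizers. The lattice that emerges is thus the one for the rate $R^{-1}(\ell/E)$, which need not be the rate at which the flow was prepared.

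\subsection{Long-time evolution}

We call $\psi$ \emph{thermalized} if it satisfies the conclusion of Theorem \ref{t:state}. Besides Eq.~\eqref{gpe}, we consider its perturbation by a conservative noise, in the spirit of Ref.~\cite{OVY}. This is the diffusion on the shell obtained by adding to the Hamiltonian vector field $\gamma$ times the weighted Laplacian that is symmetric for $\nu$. It conserves $N$, $H$ and $L$, and imposes no temperature or rotation rate.

\begin{theorem}\label{t:dyn}
Take $q$, $\delta$ and the cells as in Theorem \ref{t:state}, and $\Lambda$ large.

(i) Outside a set of initial conditions of $\nu$-measure $Ce^{-c\Lambda}$, the solution of Eq.~\eqref{gpe} is thermalized for all but a fraction $e^{-c\Lambda}$ of the time, in the long-time average.

(ii) If $E>C_1(\mu+|\ell|)$, then for every $\gamma>0$ and \emph{every} initial condition on the shell,
\[
\lim_{t\to\infty}\mathbb P(\psi(t)\text{ is thermalized})\ge1-Ce^{-c\Lambda},
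\]
with constants independent of $\gamma$.
\end{theorem}

\begin{proof}
(i) By Birkhoff's theorem, the fraction of time spent in non-thermalized states exists almost surely, and its mean is their $\nu$-measure. Apply Theorem \ref{t:state} and Markov's inequality, halving $c$.

(ii) The diffusion is elliptic and preserves $\nu$. The shell is compact, and connected by Lemma \ref{l:conn}. The transition density at unit time is therefore bounded below, and Doeblin's theorem gives convergence to $\nu$ in total variation from every point.
\end{proof}

Part (ii) covers turbulent initial conditions, which are exceptional for $\nu$ and so are not reached by part (i).

\subsection{The transition to a rotating condensate}

Let $\Delta=E-E_0>0$ be the excess energy. By reflection we may take $\ell\ge0$. All $\ell<\Delta$ are admissible, and for them we write $\Omega_0=\Omega(\Delta,\ell)$. This is the rate at which the waves rotate if the condensate is $\phi_0$.

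\begin{theorem}\label{t:trans}
There is a threshold $\ell_c(E)$ with these properties.

(i) For $\ell<\ell_c$, $\cM$ consists of the vortex-free state $\phi_0$, up to a phase. For admissible $\ell>\ell_c$, every $\phi\in\cM$ has $L(\phi)>0$.

(ii) $0<R(\Omega_c)\Delta\le\ell_c\le R(1)\Delta$, and at fixed $g$,
\begin{equation}
\ell_c/\Delta\to R(\Omega_c)\quad\text{as }\Delta\to\infty .\label{lc}
\end{equation}

(iii) There are $g_0$ and $C_0$ such that the transition is of first order for $g\ge g_0$ and $\Delta\ge C_0\sqrt\mu$. Namely, there is $b=b(g,E)>0$ such that, for all $\ell$ slightly above $\ell_c$ and all $\phi\in\cM$,
\[
L(\phi)\ge b,\qquad\Omega_\phi\le\Omega_0-b .
\]
In this regime $\ell_c>R(\Omega_c)\Delta$.

(iv) For $\ell_c<\ell<\Delta$ and $\phi\in\cM$,
\[
|W(\phi)/L(\phi)-1|\le C\mu^{3/4}\ell/\Delta .
\]
\end{theorem}

\begin{proof}
Let $\ell<\Delta$ and $s=G(\Delta,\ell)=S(\phi_0)$. Note that $s$ is nonincreasing in $\ell$. By Eq.~\eqref{G}, $G(e,y)\ge s$ exactly when
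\[
e\ge\mathcal E_s(y)=\max_{|\Omega|\le1}[\Omega y+s\Gamma(\Omega)] .
\]
The function $\mathcal E_s$ is even and convex, and it increases with $s$. Its slope is $\omega(y/s)$, where $\omega$ is odd, continuous and nondecreasing, and $\omega(\ell/s)=\Omega_0$. Where $|\omega|<1$ it is strictly increasing, because there $y/s=-\Gamma'(\omega)$.

A state with $D(\phi)=d$ and $L(\phi)=k$ has more entropy than $\phi_0$ exactly when
\begin{equation}
d<\Phi(\ell):=\Delta-\mathcal E_s(\ell-k)=\int_0^k\omega\Big(\frac{\ell-x}s\Big)dx ,\label{gain}
\end{equation}
and the same entropy when $d=\Phi$. If $k\le0$ then $\Phi\le0$, so only states with $k>0$ can compete. For these, $\Phi\le\Omega_0k$.

(i) For $k>0$, $\Phi$ is nondecreasing in $\ell$. This follows from the first expression in Eq.~\eqref{gain} while $\ell\le k$, and from the second while $\ell\ge k$. The increase is strict as long as $\Omega_0<1$. By Lemma \ref{l:max}, $\Omega_0<1$ whenever $\phi_0\in\cM$. So if $\phi_0$ is a maximizer at some $\ell$, it is the only one at all smaller $\ell$. Let $\ell_c$ be the supremum of the values at which $\phi_0\in\cM$. For $\ell_c<\ell<\Delta$, maximizers satisfy Eq.~\eqref{gain} and have $k>0$. For $\ell\ge\Delta$, the condition $S(\phi)>0$ itself forces $k>0$.

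(ii) Since $\Omega_0<1$ below the threshold, $\ell_c\le R(1)\Delta$. If $\Omega_0\le\Omega_c$, then $d\ge\Omega_ck\ge\Phi$ for every competitor, so $\phi_0\in\cM$. This shows that $\Omega_c<1$ and $\ell_c\ge R(\Omega_c)\Delta$. Lemma \ref{l:cost}(i) gives $\Omega_c\geq1/4\mu>0$.

Now take any $\phi'$ with $0<d<k$, and suppose that $\phi_0\in\cM$ and $\ell>k$. Then $S(\phi')>0$, and Eq.~\eqref{comp} gives $\Omega_{\phi'}\le d/k$. That is, $\ell-k\le R(d/k)(\Delta-d)$. Hence
\begin{equation}
\ell_c\le k+R(d/k)\Delta .\label{up}
\end{equation}
Letting $\Delta\to\infty$ and then $d/k\to\Omega_c$ proves Eq.~\eqref{lc}.

(iii) Insert the state of Lemma \ref{l:cost}(ii) in Eq.~\eqref{up}. Since $R(\Omega)\asymp\Omega$ on $[0,1]$, at and slightly above $\ell_c$ we have
\[
\Omega_0\le C(\Delta^{-1}+\mu^{-1}\ln\mu)<\frac1{3\sqrt\mu},
\]
if $g_0$ and $C_0$ are large. A maximizer above $\ell_c$ then has $k>3\sqrt\mu\,d$. By Lemma \ref{l:cost}(i) this is impossible for small $d$. So $d$, and with it $k$, is bounded away from zero. Using $d<k$,
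\[
R(\Omega_\phi)=\frac{\ell-k}{\Delta-d}\le R(\Omega_0)-\frac{k(\Delta-\ell)}{\Delta^2},
\]
which gives the drop in the rotation rate. Finally, for $k\ge b$, Eq.~\eqref{gain} and the monotonicity of $\omega$ give
\[
\Omega_c\le\frac dk<\frac1b\int_0^b\omega\Big(\frac{\ell-x}s\Big)dx .
\]
As $\ell\downarrow\ell_c$, the right side tends to a number strictly below the value of $\Omega_0$ at $\ell_c$. Thus $\ell_c>R(\Omega_c)\Delta$.

(iv) Maximizers are smooth by elliptic regularity, and satisfy $d<\Omega_0k\le Ck\ell/\Delta$. Apply Lemma \ref{l:cost}(iii).
\end{proof}

Since $E_0\asymp\mu$, the condition in (iii) holds as soon as the excess energy is a fraction of order $\mu^{-1/2}$ of the ground-state energy. For large $g$, Eq.~\eqref{up} gives $\ell_c\le1+C\Delta\mu^{-1}\ln\mu$. If $\Delta\gg\mu^{3/4}$, part (iv) then shows that quantized vortices carry nearly all the angular momentum that the condensate gains at the transition. For large $g$ and $E>2C_1\mu$, the transition also lies in the range of Theorem \ref{t:dyn}(ii).

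Two physical consequences follow. First, preparing the flow above $\Omega_c$ does not guarantee a final lattice. If the turbulence supplies an excess energy $\Delta>\ell/R(\Omega_c)$, the waves take all the angular momentum. In the periodic trap with $\Omega_c\ll1$, this criterion is $\Delta\gtrsim35\ell/(8\Omega_c)$.

Second, in the window $R(\Omega_c)\Delta<\ell<\ell_c$ the equilibrium is free of vortices although it rotates faster than $\Omega_c$. The condensate then does not minimize $H_\Omega$ at its own rotation rate. The isolated system thus has equilibria that are missed by minimizing the energy in a rotating frame.

\section{Conclusions}

We turned the numerical observation of thermalized vortex states \cite{ABM} into a prediction from the conserved quantities. For large cutoff, the equilibrium is a rigidly rotating solution that maximizes the entropy \eqref{S}, surrounded by Rayleigh-Jeans waves of known temperature and rotation rate. Compared with earlier statistical theorems \cite{Chatterjee,EJOT}, the coherent state now depends on the thermal energy through a second shared invariant. The constraints are also imposed exactly, and the convergence includes the gradient. The survival of vortices is governed by $\ell/(E-E_0)$, and for strong interactions the transition is of first order once the excess energy exceeds $C_0\sqrt\mu$.

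The results have definite limits. We did not prove that a given turbulent flow thermalizes without noise, and we gave no relaxation time. The early-time transition reported in Ref.~\cite{ABM} is therefore a separate question. We did not prove that the selected vortices form a triangular array, nor find the order of the transition at the smallest energies. The ensemble fixes only $N$, $H$ and $L$, so in the periodic trap it averages over the conserved axial momentum. Finally, the cutoff is removed at fixed energy, which is a low-temperature limit, and the function $R$ depends on the shape of the cutoff, as is usual for classical fields \cite{Wright}. Our formulas hold for a cutoff in single-particle energy, and do not apply unchanged to a Fourier cutoff in a box.

\end{document}
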